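\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cv}{\mathcal{C}}
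\newcommand{\nfat}{\mathbf{n}}
\newcommand{\dfat}{\mathbf{d}}
\newcommand{\qfat}{\mathbf{q}}

\begin{document}

\title[Integrability for arbitrary dimension vectors]{Integrability on cyclic multiplicative quiver varieties\\ with arbitrary dimension vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon attached two families of Poisson algebras to the multiplicative quiver varieties of a framed cyclic quiver. He proved that they are integrable systems on one component when the dimension vector is constant, and he asked whether this persists for all dimension vectors. We answer this question on every component of the simple locus and for every value of the parameter. The family which generalises the spin Ruijsenaars-Schneider system is always degenerately and Liouville integrable, and we compute its rank. For the other family the answer is negative. Its abelian algebra is Liouville integrable exactly when the dimension vector is related to a constant one by reflections, and degenerate integrability can also fail. We then construct the missing first integrals, which restore both types of integrability in all cases.
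\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many-body systems of Calogero-Moser (CM) and Ruijsenaars-Schneider (RS) type \cite{RS}, together with their spin versions \cite{KrZ}, have phase spaces that can be built from quivers. This goes back to Wilson \cite{W} for the rational CM system, and Chalykh and Silantyev \cite{CS} extended it to cyclic quivers. The trigonometric RS systems live on the multiplicative quiver varieties of Crawley-Boevey and Shaw \cite{CBS}. After the special cases treated in \cite{CF1,CF2,F1}, a cyclic quiver with arbitrary framing was studied by Fairon \cite{F}.

The integrability theorems of \cite[Section 5]{F} come with three restrictions. The dimension vector is constant along the cycle, the parameter is regular, and the conclusion holds on one distinguished irreducible component. The algebras and their flows make sense for any dimension vector, and \cite[Remark 3.9]{F} poses the problem of their degenerate and Liouville integrability in that generality. It suggests reflection functors, which Silantyev \cite{Si} used in the additive case to transport integrability away from constant dimension vectors. The superintegrability theorem of Fairon and G\"orbe \cite{FG} for the additive case also assumes a constant dimension vector. The recent Coulomb branch approach to spin RS systems \cite{AH,AHK} likewise uses necklace quivers whose nodes all have the same rank. The purpose of this paper is to solve Fairon's problem, with none of the three restrictions.

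\medskip

We need some notation to formulate the answer. Fix $m\geq2$, a dimension vector $\nfat\in\N^{\Z_m}$, a framing $\dfat\in\N^{\Z_m}$ with $d_0\geq1$, and a parameter $\qfat\in(\CC^\times)^{\Z_m}$. Put $d=\sum_s d_s$. The simple locus $\Cv$ of the multiplicative quiver variety is symplectic of dimension $2N$, where
\[
N=\sum_{s\in\Z_m}n_s(n_{s+1}+d_s-n_s).
\]
It is the whole variety when $\qfat$ is regular. Its points are described by matrices $X,Y$ attached to the cycle and by $d$ pairs of spins $(V_b,W_b)$. Fairon's algebras $\HH_+,\LL_+,\II_+$ are built from $1+XY$ and the spins, and his algebras $\HH_Y,\LL_Y,\II_Y$ from $Y$ and the spins; see \S\ref{ss:alg}. In each family $\HH$ consists of the Hamiltonians, $\LL$ is abelian, and $\II$ has $\HH$ in its centre.

For $j\in\Z$, define $D_j$ by $D_{-1}=0$ and $D_j=D_{j-1}+d_j$, and let $\ell_j=D_j+n_{j+1}-n_j$. For $b\in\Z$, choose $s\in\Z$ with $D_{s-1}\leq b\leq D_s$ and set
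\begin{equation}\label{Eq:nu}
\nu_b=n_s-\sum_{j\geq s}(b-\ell_j)_+-\sum_{j<s}(\ell_j-b)_+\,,
\end{equation}
where $(x)_+=\max(x,0)$. These integers are $d$-periodic and $\nu_1+\dots+\nu_d=N$. Finally, let
\[
r=\min_b\nu_b\,,\qquad r_+=\sum_{0\leq s<m,\ d_s>0}\nu_{D_s}\,.
\]

\begin{thm}\label{Thm:main}
For all $\nfat,\dfat,\qfat$, the following hold on every connected component of $\Cv$.
\begin{enumerate}
\item $\II_+$ is a degenerately integrable system of rank $r_+$, and $\LL_+$ is a Liouville integrable system.
\item $\HH_Y$ and $\LL_Y$ have functional dimensions $r$ and $rd$. The algebra $\LL_Y$ is Liouville integrable if and only if $\nu_1=\dots=\nu_d$. Equivalently, $\nfat$ is obtained from a constant vector by reflections $n_s\mapsto n_{s-1}+n_{s+1}+d_s-n_s$. In that case $\II_Y$ is degenerately integrable of rank $r$.
\item There are explicit algebras of regular functions $\widehat\LL_Y\supset\LL_Y$ and $\widehat\II_Y\supset\II_Y$ such that $\widehat\LL_Y$ is Liouville integrable, and $\widehat\II_Y$ is degenerately integrable of rank $r$ with $\HH_Y$ in its centre.
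\end{enumerate}
Moreover, for each $r\geq0$ there are non-empty varieties with regular $\qfat$ on which $\II_Y$ is not degenerately integrable.
\end{thm}

For $\nfat=(n,\dots,n)$ all $\nu_b$ equal $n$, and we recover the ranks found in \cite{F}. In general $r$ plays the role of the number of particles for $\HH_Y$. It can be smaller than all the $n_s$.

The proofs in \cite{F} use coordinates on a locus where $X$ or $Y$ is invertible, and this locus is empty unless $\nfat$ is constant. We use eigenvalues instead. Some of them are forced to be constant, and a bound on fibre dimensions shows that the others are independent on every component. We then play the two families against each other. The new elements of $\widehat\LL_Y$ are limits of elements of $\LL_+$ along flows of $\LL_Y$, and their independence is read off from a limit along flows of $\LL_+$.

Several ingredients have known antecedents. The $\nu_b$ are the ranks produced by Hanany-Witten transitions in the theory of bow varieties of Nakajima and Takayama \cite{NT}; see \cite{BEF} for the multiplicative version. Our spectral map is the analogue of their factorisation map, so the Liouville integrability of $\LL_+$ is to be expected from that theory. Lemma \ref{Lem:twist} and Proposition \ref{Pr:fibre} are counterparts of the Gelfand-Tsetlin flows of Kostant and Wallach \cite{KW} and of Ovsienko's theorem \cite{Ov}. Lemma \ref{Lem:count} is a Steinberg-type count in the spirit of \cite{GG,KP}.

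\medskip

{\bf Layout.} Section \ref{S:var} introduces the varieties and studies the integers $\nu_b$. Section \ref{S:alg} recalls the Poisson algebras and their dynamics. Section \ref{S:spec} separates the constant eigenvalues from the independent ones. In Section \ref{S:int}, Theorem \ref{Thm:main} is obtained from Theorems \ref{Thm:plus}, \ref{Thm:LY}, \ref{Thm:IY}, \ref{Thm:IYhat} and Proposition \ref{Pr:counter}.

\medskip

{\bf Notation.} We work over $\CC$, with $\N=\{0,1,\dots\}$ and $\Z_m=\Z/m\Z$. Data indexed by $\Z_m$ are extended periodically to $\Z$. For a square matrix $A$, we let $\sigma_k(A)=\tr\Lambda^kA$, and $o(A)$ is half the dimension of its conjugacy class. We write $P(A)$ for the projector onto the generalised kernel of $A$ along its other generalised eigenspaces.

\section{The varieties and their numerical invariants}\label{S:var}

\subsection{The phase space}\label{ss:var}

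We follow \cite[\S2.3]{F}, except that the spins are numbered consecutively. For $b\in\Z$, let $s(b)$ be the integer $s$ with $D_{s-1}<b\leq D_s$. Put $\VV_s=\CC^{n_s}$ and $\VV=\bigoplus_{s\in\Z_m}\VV_s$, and consider
\[
X_s:\VV_{s+1}\to\VV_s,\quad Y_s:\VV_s\to\VV_{s+1}\quad(s\in\Z_m),\qquad W_b\in\VV_{s(b)},\quad V_b\in\VV_{s(b)}^\ast\quad(1\leq b\leq d).
\]
We regard $X=\sum_sX_s$ and $Y=\sum_sY_s$ as endomorphisms of $\VV$, and we form
\[
T=1+XY,\qquad S=1+YX,\qquad G_b=1+W_bV_b .
\]
These matrices are block diagonal, and $YT=SY$, $XS=TX$. Let $\MM$ be the open set on which they are invertible. For $0\leq b\leq d$ we put
\[
B^{(b)}=G_b\cdots G_1S,\qquad \Phi^{(b)}=T(B^{(b)})^{-1}.
\]
The blocks acting on $\VV_s$ are written $T_s,S_s,B_s^{(b)}$, and so on.

The space $\MM$ carries Van den Bergh's quasi-Poisson bracket \cite{VdB1}, for the ordering of arrows chosen in \cite{F}. The moment map for $\Gl(\nfat)=\prod_s\Gl(n_s)$ is $\Phi^{(d)}$. (The component at the framing vertex is $(\det\Phi^{(d)})^{-1}$ and can be ignored.) Put $q=\sum_sq_s\Id_{\VV_s}$, and let $\ZZ\subset\MM$ be the level set $\Phi^{(d)}=q$. On $\ZZ$ we have
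\begin{equation}\label{Eq:mom}
T=qG_d\cdots G_1S,\qquad \Phi^{(b)}=qG_d\cdots G_{b+1}.
\end{equation}

A point of $\ZZ$ is \emph{simple} if it is a simple representation of the doubled framed quiver. This means that a graded subspace of $\VV$ stable under $X$ and $Y$ must be zero if it is killed by all $V_b$, and must be $\VV$ if it contains all $W_b$. The group $\Gl(\nfat)$ acts freely on the simple points, and we denote the quotient by $\Cv$. If it is not empty, it is smooth of pure dimension $2N$ with a non-degenerate Poisson bracket \cite[Theorem 1.10]{CBS}, \cite{VdB2,Y}.

Define $t_j$ for $j\in\Z$ by $t_{-1}=1$ and $t_j=q_jt_{j-1}$, and let $t=t_{m-1}$. The parameter $\qfat$ is \emph{regular} if the $t_j$ are pairwise distinct. This is the condition used in \cite{F}, and it implies that all points of $\ZZ$ are simple \cite[Proposition 2.9]{CF1}.

\begin{rem}\label{Rem:limit}
The moment map is a submersion at a simple point, since the stabiliser is trivial. Regular parameters are dense. Hence, for any $\qfat$, a simple point of $\ZZ$ is a limit in $\MM$ of points with regular parameter.
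\end{rem}

\subsection{The integers \texorpdfstring{$\nu_b$}{nu}}

\begin{lem}\label{Lem:nu}
The integer $\nu_b$ does not depend on the choice of $s$ in \eqref{Eq:nu}. We have $\nu_{b+d}=\nu_b$ and $\nu_1+\dots+\nu_d=N$. All $\nu_b$ are equal if and only if $\nfat$ is obtained from a constant vector by reflections.
\end{lem}
\begin{proof}
For arbitrary $s,b\in\Z$, consider the finite sum
\begin{equation}\label{Eq:nu2}
n_s+\sum_{j\geq s}\big[(b-D_j)_+-(b-\ell_j)_+\big]+\sum_{j<s}\big[(D_j-b)_+-(\ell_j-b)_+\big].
\end{equation}
Replacing $s$ by $s+1$ adds $n_{s+1}-n_s+D_s-\ell_s=0$ to it. It reduces to \eqref{Eq:nu} when $D_{s-1}\leq b\leq D_s$, which gives the first claim. Periodicity follows from $D_{j+m}=D_j+d$ and $\ell_{j+m}=\ell_j+d$.

Sum \eqref{Eq:nu} over $1\leq b\leq d$ with $s=s(b)$. By periodicity, in the double sums we may let $j$ run over one period and $b$ over $\Z$. With $\epsilon_j=n_{j+1}-n_j$, the contribution of $j$ is
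\[
\sum_{b\leq D_j}(b-\ell_j)_++\sum_{b>D_j}(\ell_j-b)_+=\tfrac12\epsilon_j(\epsilon_j-1).
\]
As the $\epsilon_j$ sum to zero over a period, we get $\sum_b\nu_b=\sum_sd_sn_s-\frac12\sum_s\epsilon_s^2=N$.

The reflection at $s$ exchanges $\ell_{j-1}$ and $\ell_j$ for all $j\equiv s$ modulo $m$. Evaluating \eqref{Eq:nu2} at $s+1$ shows that it preserves every $\nu_b$. For a constant vector we have $\ell_j=D_j$, so all $\nu_b$ are equal.

Conversely, assume that all $\nu_b$ are equal. If $\ell_s<\ell_{s-1}$, the reflection at $s$ decreases $n_s$. Since $n_s\geq\nu_{D_s}\geq r$ by \eqref{Eq:nu}, finitely many reflections make $(\ell_j)$ non-decreasing. From \eqref{Eq:nu2},
\[
0=\nu_{b+1}-2\nu_b+\nu_{b-1}=\#\{j\mid D_j=b\}-\#\{j\mid\ell_j=b\}
\]
for all $b$. Hence there is $k$ with $\ell_j=D_{j+k}$ for all $j$. Summing over a period gives $kd=0$, so the reflected vector is constant.
\end{proof}

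\section{Poisson subalgebras and dynamics}\label{S:alg}

\subsection{The two families}\label{ss:alg}

For $0\leq c\leq d$, let $U_c=Y\Phi^{(c)}$. On $\ZZ$ we have
\begin{equation}\label{Eq:U}
U_c=YT(B^{(c)})^{-1},\qquad U_{c-1}=U_cG_c,\qquad U_0=SYS^{-1},\qquad U_d=Yq,\qquad U_d^m=tY^m .
\end{equation}
With all indices running over their possible values, the algebras of \cite[Section 3]{F} are
\begin{align*}
\HH_+&=\CC[\tr T_s^k],&\II_+&=\HH_+[V_aT^kW_b],&\LL_+&=\CC[\tr(B_s^{(b)})^{-k}],\\
\HH_Y&=\CC[\tr Y^k],&\II_Y&=\HH_Y[V_aY^kW_b],&\LL_Y&=\CC[\tr U_c^k].
\end{align*}
Here $k\in\N$, except that we allow $k\in\Z$ in $\HH_+$ and $\II_+$, which does not change their fields of fractions. By \eqref{Eq:mom}, we have $\LL_+\subset\II_+$ and $\LL_Y\subset\II_Y$ on $\Cv$. The next statement collects the brackets that we take from \cite{F}. They hold for any dimension vector; see \cite[Remark 3.9]{F} and the opening of Section 3 there.

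\begin{prop}[{\cite[Propositions 3.2, 3.4, 3.5, 3.14, 3.15, 3.17]{F}}]\label{Pr:F}
The algebras $\II_+$ and $\II_Y$ are Poisson algebras whose centres contain $\HH_+$ and $\HH_Y$ respectively. The algebras $\LL_+$ and $\LL_Y$ are abelian. For $k>0$ divisible by $m$, the Hamiltonian vector field of $\frac1k\tr Y^k$ on $\MM$ fixes $Y$ and the spins, and satisfies
\begin{equation}\label{Eq:flowY}
\dot X=-Y^{k-1}-XY^k .
\end{equation}
The Hamiltonian vector field of $\frac1k\tr U_c^k$ fixes $Y$, $\Phi^{(c)}$ and the spins with $b>c$, and satisfies
\[
\dot X=-\Phi^{(c)}U_c^{k-1}S,\qquad \dot W_b=-U_c^kW_b,\qquad \dot V_b=V_bU_c^k\qquad(b\leq c).
\]
\end{prop}

Fix a connected component $C$ of $\Cv$. We write $\dim\mathcal A$ for the functional dimension on $C$ of an algebra $\mathcal A$ of regular functions, which is its transcendence degree. As in \cite{F}, a Poisson algebra $\mathcal A$ with centre $Z(\mathcal A)$ is \emph{degenerately integrable of rank $k$} if $\dim\mathcal A=2N-k$ and $\dim Z(\mathcal A)=k$; we allow $k=0$. It is \emph{Liouville integrable} if it is abelian of dimension $N$. The bracket is non-degenerate, so
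\begin{equation}\label{Eq:ineq}
\dim\mathcal A+\dim Z(\mathcal A)\leq2N .
\end{equation}
Lower bounds on both dimensions are therefore enough to prove integrability.

\subsection{Dynamics}

Let $\varphi(z)=\sum_ka_kz^k\in z^m\CC[z^m]$. By Proposition \ref{Pr:F} and \eqref{Eq:U}, the flow of $\sum_k\frac{a_k}{k}\tr U_c^k$ at time $u$ acts through $g=\exp(-u\varphi(U_c))$ as
\begin{equation}\label{Eq:flowU}
S\mapsto gS,\qquad (W_b,V_b,U_b)\mapsto
\begin{cases}(gW_b,\,V_bg^{-1},\,gU_bg^{-1})&b\leq c,\\ (W_b,\,V_b,\,U_b)&b>c.\end{cases}
\end{equation}

The following transformations are compositions of the flows of $\LL_+$ found in \cite[Proposition 3.19]{F}. We call them \emph{twists}, and we verify directly the properties that we need.

\begin{lem}\label{Lem:twist}
Let $p\in\ZZ$ lie over $C$. For $1\leq b\leq d$, let $\gamma_b$ be an invertible block diagonal matrix whose blocks are polynomials in the corresponding blocks of $B^{(b)}$. Put $\Gamma_b=\gamma_d\cdots\gamma_b$ and $\Gamma_{d+1}=1$. Then
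\[
X\mapsto X\Gamma_1^{-1},\qquad Y\mapsto\Gamma_1Y,\qquad W_b\mapsto\Gamma_bW_b,\qquad V_b\mapsto V_b\Gamma_b^{-1}
\]
defines a point $p^\gamma\in\ZZ$ over $C$. The matrix $T$ is unchanged, and $B^{(b)}\mapsto\Gamma_{b+1}B^{(b)}\Gamma_{b+1}^{-1}$.
\end{lem}
\begin{proof}
The claims about $T$ and $B^{(0)}=S$ are clear. If $B^{(b-1)}$ is conjugated by $\Gamma_b$, then so is $B^{(b)}=G_bB^{(b-1)}$. As $\gamma_b$ commutes with $B^{(b)}$, this is also conjugation by $\Gamma_{b+1}$. In particular $B^{(d)}$ is unchanged, so $p^\gamma\in\ZZ$.

A subrepresentation of $p$ is stable under all $B^{(b)}$, hence under all $\gamma_b$, so it is a subrepresentation of $p^\gamma$. The converse holds because $p$ is the twist of $p^\gamma$ by the matrices $\Gamma_{b+1}\gamma_b^{-1}\Gamma_{b+1}^{-1}$. Thus $p^\gamma$ is simple. It lies over $C$ because the allowed tuples $(\gamma_b)$ form a connected set containing the identity.
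\end{proof}

\section{Spectral structure}\label{S:spec}

\subsection{Constant eigenvalues}

For $0\leq s<m$ and $D_{s-1}\leq b\leq D_s$, put $A_{s,b}=t_{s-1}^{-1}B_s^{(b)}$. On $\ZZ$,
\begin{equation}\label{Eq:chain}
A_{s,D_{s-1}}=t_{s-1}^{-1}(1+Y_{s-1}X_{s-1}),\qquad A_{s,D_s}=t_s^{-1}(1+X_sY_s),\qquad \rk(A_{s,b}-A_{s,b-1})\leq1 .
\end{equation}
Setting $A_{s+m,b+d}=t^{-1}A_{s,b}$ extends these relations to all $s\in\Z$. We introduce the polynomial
\[
F_{s,b}(z)=\prod_{j\geq s}(z-t_j^{-1})^{(b-\ell_j)_+}\prod_{j<s}(z-t_j^{-1})^{(\ell_j-b)_+},
\]
which has degree $n_s-\nu_b$.

\begin{lem}\label{Lem:frozen}
Let $\qfat$ be regular, and let $X_s,Y_s,A_{s,b}$ be any matrices satisfying \eqref{Eq:chain}, with no invertibility assumption. Then $F_{s,b}(z)$ divides $\det(z-A_{s,b})$. In particular, all $\nu_b$ are non-negative.
\end{lem}
\begin{proof}
Fix $j$ and follow $\dim\ker(A_{s,b}-t_j^{-1})$ along the chain. It changes by at most one when $b$ changes by one. It is the same for $A_{i,D_i}$ and $A_{i+1,D_i}$ when $i\neq j$, because $t_i\neq t_j$ and the eigenspaces of $X_iY_i$ and $Y_iX_i$ for a nonzero eigenvalue are isomorphic.

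At $A_{j,D_j}$ this dimension is $\dim\ker X_jY_j\geq n_j-n_{j+1}$. For $s\leq j$, its value at $A_{s,b}$ is therefore at least $n_j-n_{j+1}-(D_j-b)=b-\ell_j$. At $A_{j+1,D_j}$ it is $\dim\ker Y_jX_j\geq n_{j+1}-n_j$. For $s>j$, its value at $A_{s,b}$ is therefore at least $n_{j+1}-n_j-(b-D_j)=\ell_j-b$. Since the $t_j$ are distinct, the result follows.
\end{proof}

\begin{prop}\label{Pr:frozen}
For any $\qfat$, the following hold at each simple point of $\ZZ$.
\begin{enumerate}
\item $F_{s,b}(z)$ divides $\det(z-A_{s,b})$.
\item Each $U_c$ has at most $mr$ nonzero eigenvalues, counted with multiplicity.
\end{enumerate}
\end{prop}
\begin{proof}
Both conditions are closed in the pair (point, parameter). By Remark \ref{Rem:limit} we may assume that $\qfat$ is regular, and then (1) is Lemma \ref{Lem:frozen}.

For (2), put $Y'=U_c$ and $X'=(\Phi^{(c)})^{-1}X$. Then $1+Y'X'=S$, while \eqref{Eq:mom} gives
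\[
1+X'Y'=B^{(c)}\Phi^{(c)}=q\,G_c\cdots G_1\,S\,G_d\cdots G_{c+1}.
\]
Hence the $s$-th block of $(1+X'Y')-q(1+Y'X')$ has rank at most $d_s$.

The projector $P=P(Y')=P(Y'^m)$ is block diagonal and commutes with $Y'$. As $Y'$ is invertible on $\ker P$, all graded pieces of $\ker P$ have the same dimension $k$. The pair $(PX'P,Y'P)$ on $\im P$ satisfies the same rank conditions, because the matrix above is replaced by its compression to $\im P$. Writing its $s$-th block as a sum of $d_s$ matrices of rank at most one, we obtain a chain \eqref{Eq:chain} with dimension vector $(n_s-k)_s$. The integers \eqref{Eq:nu} for this vector are $\nu_b-k$. Lemma \ref{Lem:frozen} now gives $k\leq r$.
\end{proof}

When we pass from $(s,D_s)$ to $(s+1,D_s)$, both $\det(z-A_{s,b})$ and $F_{s,b}(z)$ are multiplied by $(z-t_s^{-1})^{n_{s+1}-n_s}$. Therefore the polynomial
\[
p_b(z)=\frac{\det(z-A_{s,b})}{F_{s,b}(z)}=\prod_{i=1}^{\nu_b}(z-x_{b,i})
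\]
depends only on $b$. Its roots are nonzero, and we label them so that $x_{0,i}=t\,x_{d,i}$. By Lemma \ref{Lem:nu}, the coefficients of $p_1,\dots,p_d$ define a morphism $\chi:\Cv\to\CC^N$, which we call the \emph{spectral map}.

\begin{lem}\label{Lem:nonempty}
If $\qfat$ is regular and $r\geq0$, then $\Cv$ is not empty.
\end{lem}
\begin{proof}
Choose generic $x_{b,i}\in\CC^\times$ for $1\leq b\leq d$. We build diagonalisable matrices $A_{s,b}$ with characteristic polynomials $F_{s,b}\,p_b$, starting from any such $A_{s,D_{s-1}}$. The multiplicity of each root changes by at most one from $b-1$ to $b$. So $A_{s,b-1}=A'\oplus A''$, where $A'$ carries the common roots and $A''$ has simple spectrum. A rank one perturbation of $A''$ can have any monic characteristic polynomial of the right degree. We give it the new roots, which are distinct, and this defines $A_{s,b}$.

Now choose spins with $G_b=A_{s,b}A_{s,b-1}^{-1}$ on $\VV_s$. The diagonalisable matrices $t_sA_{s,D_s}-1$ and $t_sA_{s+1,D_s}-1$ have the same nonzero spectrum, so they are of the form $X_sY_s$ and $Y_sX_s$. This gives a point of $\ZZ$.
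\end{proof}

\subsection{Fibres of the spectral map}

\begin{lem}\label{Lem:count}
Let $A\in\gl(n)$ and $A'\in\gl(n')$.
\begin{enumerate}
\item If $n=n'$, the pairs $(w,v)\in\CC^n\times(\CC^n)^\ast$ such that $A+wv$ is conjugate to $A'$ form a variety of dimension at most $n+o(A')-o(A)$.
\item The pairs $(X,Y)$ with $XY=A$ and $YX=A'$ form a variety of dimension at most $nn'-o(A)-o(A')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the variety of all solutions when $A$ and $A'$ vary in their conjugacy classes, the equation in case (1) being $A+wv=A'$. Put $E=\CC^n$ in case (1) and $E=\Mat(n\times n',\CC)$ in case (2). By homogeneity it is enough to prove that $\dim\Sigma\leq\dim E+o(A)+o(A')$.

Let $\mathcal B_n$ be the variety of complete flags in $\CC^n$. The $A$-stable flags form a subvariety of dimension $\dim\mathcal B_n-o(A)$; this is \cite{Sp} applied to each generalised eigenspace. Adding to a point of $\Sigma$ an $A$-stable flag $\mathcal F$ and an $A'$-stable flag $\mathcal F'$, we get a variety $\widetilde\Sigma$ with
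\[
\dim\widetilde\Sigma=\dim\Sigma+\dim\mathcal B_n+\dim\mathcal B_{n'}-o(A)-o(A').
\]
Project it to $\mathcal E=\mathcal B_n\times\mathcal B_{n'}\times E$ by keeping the flags and $w$, respectively $X$. We must show that $\dim\widetilde\Sigma\leq\dim\mathcal E$.

The group $\Gl(n)$, respectively $\Gl(n)\times\Gl(n')$, has finitely many orbits on $\mathcal E$. In case (1), two flags have a common adapted basis, and its diagonal torus has finitely many orbits on $\CC^n$. In case (2), the orbits correspond to partial permutation matrices.

Let $\mathfrak u,\mathfrak u'$ be the spaces of strictly triangular matrices for $\mathcal F,\mathcal F'$. There are finitely many orders in which the eigenvalues can appear along the flags. So a fibre of the projection lies in finitely many translates of the vector space
\[
\{(\alpha,\alpha',v)\mid\alpha\in\mathfrak u,\ \alpha'\in\mathfrak u',\ \alpha+wv=\alpha'\},\qquad\text{respectively}\qquad\{Y\mid XY\in\mathfrak u,\ YX\in\mathfrak u'\}.
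\]
The trace form identifies $\mathfrak u,\mathfrak u'$ with the cotangent spaces to the flag varieties. Up to signs, the displayed space is then the conormal space to the orbit through the given point of $\mathcal E$. The preimage of each orbit thus has dimension at most $\dim\mathcal E$.
\end{proof}

\begin{prop}\label{Pr:fibre}
All fibres of $\chi$ have dimension at most $N$. Hence $\chi$ is dominant on each component of $\Cv$.
\end{prop}
\begin{proof}
On a fibre, each $A_{s,b}$ lies in one of finitely many conjugacy classes. Fix these classes, put $o_{s,b}=o(A_{s,b})$, and count parameters in $\ZZ$.

At the vertex $s$, the choice of $A_{s,D_{s-1}}$ contributes $2o_{s,D_{s-1}}$. Given $A_{s,b-1}$, Lemma \ref{Lem:count}(1) applied to $(w,v)=(W_b,V_bA_{s,b-1})$ shows that $(W_b,V_b)$ contributes at most $n_s+o_{s,b}-o_{s,b-1}$. The total for the vertex is at most $n_sd_s+o_{s,D_{s-1}}+o_{s,D_s}$. Once this is done at all vertices, \eqref{Eq:chain} and Lemma \ref{Lem:count}(2) show that $(X_s,Y_s)$ contributes at most $n_sn_{s+1}-o_{s,D_s}-o_{s+1,D_s}$.

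The terms $o_{s,b}$ cancel in the sum over $s$, which leaves $\sum_sn_s(d_s+n_{s+1})=N+\dim\Gl(\nfat)$. We conclude because the action is free and each component of $\Cv$ has dimension $2N$.
\end{proof}

\subsection{Generic points}\label{ss:gen}

By Proposition \ref{Pr:fibre}, the $x_{b,i}$ with $1\leq b\leq d$ are independent functions near a generic point of $C$. At such a point each $x_{b,i}$ is a simple eigenvalue of $A_{s,b}$, and $t_sx_{D_s,i}\neq1$. We denote the corresponding rank one spectral projector by $\pi_{s,b,i}$.

Let $s=s(b)$. Take a right eigenvector $e_j$ of $A_{s,b-1}$ for $x_{b-1,j}$, and a left eigenvector $f_i$ of $A_{s,b}$ for $x_{b,i}$. From $A_{s,b}=G_bA_{s,b-1}$ we get
\begin{equation}\label{Eq:Cauchy}
(x_{b,i}-x_{b-1,j})\,f_ie_j=x_{b-1,j}\,(f_iW_b)(V_be_j).
\end{equation}

One case can be discarded. Suppose that $d=1$, $t=1$ and $N>0$. Then $x_{0,1}=x_{1,1}$, so \eqref{Eq:Cauchy} gives $V_1e_1=0$ or $f_1W_1=0$. In the first case $e_1$ is also an eigenvector of $A_{0,1}$. The eigenlines for $x_{1,1}$ at the $m$ vertices then span a subspace which is stable under $X,Y$ and killed by $V_1$. The second case is dual, and both contradict simplicity. Thus $d=t=1$ forces $N=0$, and Theorem \ref{Thm:main} is trivial. \emph{From now on we assume that $d\geq2$ or $t\neq1$.}

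Generically, $x_{b-1,j}$ is then not an eigenvalue of $A_{s,b}$, and $x_{b,i}$ is not an eigenvalue of $A_{s,b-1}$. It follows that
\begin{equation}\label{Eq:nonzero}
V_be_j\neq0,\qquad f_iW_b\neq0 .
\end{equation}

For $0\leq b\leq d$, the block $B_s^{(b)}$ equals $t_{s-1}A_{s,b_s}$, where $b_s$ is the point of $[D_{s-1},D_s]$ closest to $b$. For $1\leq i,k\leq r$, we define projectors on $\VV$ by
\[
\pi_i^{(b)}=\sum_{s=0}^{m-1}\pi_{s,b_s,i}\,,\qquad \varpi_k^{(b)}=\pi_1^{(b)}+\dots+\pi_k^{(b)} .
\]
They commute with $B^{(b)}$, and they have ranks $m$ and $km$. Let $\beta_{b,k}$ be the determinant of $B^{(b)}$ on $\im\varpi_k^{(b)}$. Only the block $s(b)$ changes from $b-1$ to $b$, so
\begin{equation}\label{Eq:beta}
\beta_{b,k}/\beta_{b-1,k}=\prod_{i\leq k}x_{b,i}/x_{b-1,i}\,.
\end{equation}

\begin{lem}\label{Lem:Delta}
For $1\leq k\leq r$, the function $\Delta_k=\sigma_{km}\big(\varpi_k^{(d)}\cdots\varpi_k^{(1)}YT\big)$ is nonzero at a generic point of $C$.
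\end{lem}
\begin{proof}
This function is the determinant of the given product on $\im\varpi_k^{(d)}$. We have $YT=SY$, and $Y$ does not kill an eigenvector of $T$ with eigenvalue different from $1$. Hence $YT$ maps $\im\varpi_k^{(d)}$ isomorphically onto $\im\varpi_k^{(0)}$.

The map $\varpi_k^{(b)}:\im\varpi_k^{(b-1)}\to\im\varpi_k^{(b)}$ is the identity outside the block $s(b)$. In that block its matrix is $(f_ie_j)_{i,j\leq k}$. By \eqref{Eq:Cauchy} and \eqref{Eq:nonzero}, this is a Cauchy matrix with distinct nodes, up to invertible diagonal factors. So it is invertible.
\end{proof}

\section{Integrability}\label{S:int}

\subsection{The family built from \texorpdfstring{$1+XY$}{1+XY}}

\begin{thm}\label{Thm:plus}
On $C$, the algebra $\LL_+$ is Liouville integrable and $\II_+$ is degenerately integrable of rank $r_+$.
\end{thm}
\begin{proof}
The abelian algebra $\LL_+$ generates the same field as the components of $\chi$, so $\dim\LL_+=N$. Similarly, $\HH_+$ generates the same field as the coefficients of the $p_{D_s}$, so $\dim\HH_+=r_+$.

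Call $b\in\{1,\dots,d\}$ \emph{interior} if $b\neq D_{s(b)}$. For such $b$, the functions $V_{b+1}(B^{(b)})^{-k}W_b$ with $1\leq k\leq\nu_b$ belong to $\II_+$ by \eqref{Eq:mom}. There are $N-r_+$ of them in total.

Twist a generic point by $\gamma_b=1+\sum_i(\zeta_{b,i}-1)\pi_{s(b),b,i}$ for interior $b$, and $\gamma_b=1$ otherwise. This does not change $\chi$. By Lemma \ref{Lem:twist}, with $s=s(b)$, our functions become
\[
V_{b+1}(B^{(b)})^{-k}\gamma_bW_b=\sum_{i=1}^{\nu_b}\zeta_{b,i}\,(t_{s-1}x_{b,i})^{-k}\,V_{b+1}\pi_{s,b,i}W_b+(\text{terms independent of }\zeta).
\]
We have $V_{b+1}\pi_{s,b,i}W_b\neq0$ by \eqref{Eq:nonzero} for $b$ and $b+1$. The Jacobian with respect to $\zeta$ is thus block diagonal, and its blocks are rescaled Vandermonde matrices, hence invertible. Therefore $\dim\II_+\geq N+(N-r_+)$, and \eqref{Eq:ineq} ends the proof.
\end{proof}

\subsection{Liouville integrable systems built from \texorpdfstring{$Y$}{Y}}

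\subsubsection{Construction of the missing integrals}

For $1\leq b\leq d$ and a tuple $g=(g_1,\dots,g_d)$ of block diagonal matrices, put
\begin{equation}\label{Eq:Bg}
B^{(b)}[g]=g_d\cdots g_{b+1}\,(g_bG_b)\cdots(g_1G_1)\,S .
\end{equation}
Fix a multiple $K$ of $m$ with $K>\dim\VV$. By Proposition \ref{Pr:frozen}(2), we can write
\[
\det\big(z-U_c^K|_{\VV_0}\big)=z^{n_0-r}h_c(z)
\]
for a polynomial $h_c$ with coefficients in $\LL_Y$. We set $\Pi_c=h_c(U_c^K)$ and define
\[
\widehat\LL_Y=\LL_Y\Big[\tr\big(B^{(b)}[\Pi]_s\big)^k\ \Big|\ 1\leq b\leq d,\ s\in\Z_m,\ k\geq1\Big].
\]
These are regular invariant functions.

Let $C'\subset C$ be the open set on which all $\sigma_{mr}(U_c)$ are nonzero, and put $P_c=P(U_c)$. Over $C'$, the matrix $U_c^K$ vanishes on $\im P_c$ and has characteristic polynomial $h_c$ on each graded piece of $\ker P_c$. Thus
\[
\Pi_c=h_c(0)P_c,\qquad h_c(0)\neq0 .
\]
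Up to factors from $\LL_Y$, the new generators are therefore the functions $\tr(B^{(b)}[P]_s)^k$ on $C'$.

\subsubsection{Functional independence}

\begin{prop}\label{Pr:indep}
The set $C'$ is not empty, and the following $N$ functions are independent on it:
\begin{equation}\label{Eq:list}
\sigma_{km}(U_c)\quad(1\leq c\leq d,\ 1\leq k\leq r),\qquad
\tr\big(B^{(b)}[P]_{s(b)}\big)^k\quad(1\leq b\leq d,\ 1\leq k\leq\nu_b-r).
\end{equation}
\end{prop}
\begin{proof}
If $r=0$, then $P_c=1$ and we use Proposition \ref{Pr:fibre}. Let $r\geq1$. Choose a local holomorphic family of generic points of $\ZZ$ over $C$, parametrised by $x=(x_{b,i})$ in an open set $\Omega\subset\CC^N$. For $\zeta\in(\CC^\times)^r$ and $\tau>0$, twist it by
\[
\gamma_b=\kappa_b^2,\qquad \kappa_b=1+\sum_{i=1}^r\big(\zeta_i\tau^{r+1-i}-1\big)\pi_i^{(b)} .
\]
We compute the limits of \eqref{Eq:list} as $\tau\to\infty$. All limits below are locally uniform in $(x,\zeta)$.

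Put $\bar U_c=(B^{(c)})^{-1}U_cB^{(c)}=(B^{(c)})^{-1}YT$. Since $G_c=B^{(c)}(B^{(c-1)})^{-1}$, we have
\begin{equation}\label{Eq:BP}
B^{(b)}[P]=P(U_d)\cdots P(U_{b+1})\,B^{(b)}\,P(\bar U_b)\cdots P(\bar U_1).
\end{equation}
Fix $b$. Evaluate these matrices at the twisted point and apply $M\mapsto(\Gamma_{b+1}\kappa_b)^{-1}M\,\Gamma_{b+1}\kappa_b$. By Lemma \ref{Lem:twist}, $B^{(b)}$ returns to its untwisted value. The matrix $U_c$ for $c>b$, or $\bar U_c$ for $c\leq b$, becomes the matrix $R_c$ obtained from the untwisted expression
\[
\kappa_b\,\gamma_{b-1}\cdots\gamma_1\,YT\,\gamma_d\cdots\gamma_{b+1}\,\kappa_b
\]
by inserting $(B^{(c)})^{-1}$ next to $\gamma_c$ (next to the left factor $\kappa_b$ if $c=b$).

Let $k\leq r$ and $\theta_k=\prod_{i\leq k}(\zeta_i\tau^{r+1-i})^m$. For each $a$, the operator $\theta_k^{-1}\Lambda^{km}\kappa_a$ tends to the rank one projector $\Lambda^{km}\varpi_k^{(a)}$. Multiplying these limits, we find
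\begin{equation}\label{Eq:limit}
\theta_k^{-2d}\,\Lambda^{km}R_c\longrightarrow\frac{\Delta_k}{\beta_{c,k}}\,\Lambda^{km}\varpi_k^{(b)} .
\end{equation}
Take traces. After division by a power of $\tau$, the function $\sigma_{km}(U_c)$ tends to
\[
L_{c,k}=(\zeta_1\cdots\zeta_k)^{2md}\,\Delta_k(x)/\beta_{c,k}(x).
\]
This is nonzero by Lemma \ref{Lem:Delta}. In particular, the twisted point lies over $C'$ for large $\tau$.

The matrix $R_c$ then has exactly $mr$ nonzero eigenvalues. So $\Lambda^{mr}R_c/\sigma_{mr}(R_c)$ has the simple eigenvalue $1$, with spectral projector $\Lambda^{mr}(1-P(R_c))$, and its other eigenvalues are zero. By \eqref{Eq:limit} this operator tends to $\Lambda^{mr}\varpi_r^{(b)}$, and hence so does its spectral projector. In terms of Pl\"ucker coordinates, this says that the image and kernel of $1-P(R_c)$ tend to those of $\varpi_r^{(b)}$. Therefore $P(R_c)\to1-\varpi_r^{(b)}$ for all $c$.

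By \eqref{Eq:BP}, the conjugated matrix $B^{(b)}[P]$ tends to $(1-\varpi_r^{(b)})B^{(b)}$. The conjugation was block diagonal, so
\begin{equation}\label{Eq:limit2}
\tr\big(B^{(b)}[P]_{s(b)}\big)^k\longrightarrow t_{s(b)-1}^k\sum_{i>r}x_{b,i}^k+\text{constant}.
\end{equation}

The $N$ limit functions are independent on $\Omega\times(\CC^\times)^r$. Indeed, fix $x_{d,1},\dots,x_{d,r}$. The limits \eqref{Eq:limit2} locally determine the $x_{b,i}$ with $i>r$. By \eqref{Eq:beta}, the ratios $L_{c-1,k}/L_{c,k}$ for $2\leq c\leq d$ determine the remaining $x_{b,i}$. Then the $L_{d,k}$ locally determine $\zeta$.

Locally uniform convergence of holomorphic functions implies convergence of their Jacobians. For large $\tau$, the pullbacks of \eqref{Eq:list} are thus independent, and so are the functions themselves.
\end{proof}

We record a consequence. At a generic point of $C$, the matrix $U_c^m|_{\VV_0}$ has $r$ nonzero eigenvalues $y_{c,1},\dots,y_{c,r}$. The nonzero eigenvalues of $U_c$ are their $m$-th roots. The $y_{c,i}$ with $1\leq c\leq d$ are independent, while $y_{0,i}=t^{-1}y_{d,i}$ are the nonzero eigenvalues of $Y^m|_{\VV_0}$ by \eqref{Eq:U}. Hence, generically,
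\begin{equation}\label{Eq:disj}
\text{the nonzero eigenvalues of each $U_c$ are simple, and $U_{c-1},U_c$ share none of them.}
\end{equation}
By a Vandermonde argument, a function which commutes with $\tr U_c^k$ for all large $k$ commutes with the $y_{c,i}$, and thus with $\tr U_c^k$ for all $k$.

\subsubsection{Liouville integrability}

\begin{thm}\label{Thm:LY}
On $C$, the algebra $\widehat\LL_Y$ is Liouville integrable. Moreover $\dim\HH_Y=r$ and $\dim\LL_Y=rd$, so $\LL_Y$ is Liouville integrable if and only if all $\nu_b$ are equal.
\end{thm}
\begin{proof}
The two dimensions follow from the description of the $y_{c,i}$ just given, and $rd=N$ exactly when all $\nu_b$ equal $r$. In view of Proposition \ref{Pr:indep}, it remains to show that the functions $\tr(B^{(b)}[P]_s)^k$ commute with $\LL_Y$ and with each other on $C'$.

Apply the flow \eqref{Eq:flowU} for $1\leq c\leq d$ with $\varphi(z)=z^l$, where $l>\dim\VV$ is divisible by $m$. Then $gP_c=P_c$. In the product \eqref{Eq:Bg} for $B^{(b)}[P]$, the factors to the left of $P_c$ have index larger than $c$, so they are fixed. The rest has the form $P_cMS$, where $M$ only involves indices at most $c$. It becomes $(gP_cMg^{-1})(gS)=P_cMS$. Thus $B^{(b)}[P]$ is constant along the flow. By the observation following \eqref{Eq:disj}, our functions commute with $\LL_Y$.

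Next, consider the locally defined Hamiltonian $H_c=\log\sigma_{mr}(U_c)$. It is the sum of the logarithms of the nonzero eigenvalues of $U_c$. At a given point, choose $\varphi(z)=\sum_la_lz^l\in z^K\CC[z^m]$ with $\varphi(U_c)=1-P_c$. At that point,
\[
\mathrm dH_c=\sum_la_l\tr(U_c^{l-1}\mathrm dU_c).
\]
The same $\varphi$ works along the whole trajectory \eqref{Eq:flowU}, because $U_c$ is constant on it. So the flow of $H_c$ is given by \eqref{Eq:flowU} with $g=g_c:=P_c+\eta(1-P_c)$ and $\eta=e^{-u}$.

Apply these flows for $c=1,\dots,d$, in this order. When the $c$-th flow is applied, $U_c$ still has its initial value. The composition thus sends $S$ to $g_d\cdots g_1S$ and conjugates $G_b$ by $g_d\cdots g_b$. It therefore sends $B^{(b)}$ to $B^{(b)}[g]$. It is a Poisson map, and the functions $\tr(B_s^{(b)})^k$ commute because they lie in the field of fractions of $\LL_+$. Hence the functions $\tr(B^{(b)}[g]_s)^k$ commute for $\eta$ near $1$. Their brackets are polynomial in $\eta$, so they also commute at $\eta=0$, where $g_c=P_c$.
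\end{proof}

\subsection{Degenerately integrable systems built from \texorpdfstring{$Y$}{Y}}

\subsubsection{The algebra $\II_Y$}

\begin{thm}\label{Thm:IY}
On $C$ we have $\dim\II_Y\geq(2d-1)r$. If all $\nu_b$ are equal, then $\II_Y$ is degenerately integrable of rank $r$.
\end{thm}
\begin{proof}
For $1\leq a<d$, the functions $\psi_{a,k}=V_{a+1}U_a^kW_a$ belong to $\II_Y$ by \eqref{Eq:mom}. For $1\leq c<d$ and $1\leq j\leq r$, let $\xi_{c,j}$ be the Hamiltonian vector field of $\frac1{jm}\tr U_c^{jm}$. These fields kill $\LL_Y$, and \eqref{Eq:flowU} gives
\[
\xi_{c,j}\,\psi_{a,k}=-\delta_{ac}\,\psi_{a,k+jm}.
\]

Work at a generic point. Let $\lambda\neq0$ be an eigenvalue of $U_a$, with right and left eigenvectors $e,f$. If $V_{a+1}e=0$, then $U_{a+1}e=\lambda e$. If $fW_a=0$, then $fU_{a-1}=\lambda f$. Both are excluded by \eqref{Eq:disj}. For large $k$ we thus have $\psi_{a,k}=\sum_\lambda\rho_\lambda\lambda^k$, where $\lambda$ runs over the nonzero eigenvalues and all $\rho_\lambda$ are nonzero.

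If $\sum\alpha_{c,j}\xi_{c,j}$ kills all $\psi_{a,k}$ at this point, it follows that $\sum_j\alpha_{a,j}y_{a,i}^j=0$ for all $a$ and $i$. So all $\alpha_{a,j}$ vanish. Hence $\dim\II_Y\geq\dim\LL_Y+(d-1)r=(2d-1)r$. When $N=rd$, we conclude by \eqref{Eq:ineq}.
\end{proof}

\begin{prop}\label{Pr:counter}
Let $r\geq0$ and $k>2r+4$. Take $m=2k$, $\dfat=(2,0,\dots,0)$, a regular $\qfat$, and $n_s=r+|k-s|$ for $0\leq s<m$. Then $\min_b\nu_b=r$, the variety $\Cv$ is not empty, and $\II_Y$ is not degenerately integrable, of any rank, on any component.
\end{prop}
\begin{proof}
We have $\ell_j=1$ for $-k\leq j<k$, and $\ell_{j+m}=\ell_j+2$. Hence $\nu_1=r+k$, $\nu_2=r$ and $N=2r+k$. By Lemma \ref{Lem:nonempty}, $\Cv$ is not empty.

The matrix $Y^m|_{\VV_0}$ factors through $\VV_k=\CC^r$, and generically it has $r$ distinct nonzero eigenvalues. It thus equals $\sum_iy_{0,i}E_i$ for rank one projectors $E_i$. All generators of $\II_Y$ are functions of the $y_{0,i}$, of the $2\times2$ matrix $(V_aW_b)$, and of the $r$ singular $2\times2$ matrices $(V_aE_iW_b)$. So $\dim\II_Y\leq r+4+3r<N$. A degenerately integrable system has dimension at least $N$.
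\end{proof}

\subsubsection{The enlarged algebra}

Let $\widehat\II_Y$ be the Poisson algebra generated by the traces of all products of the matrices
\begin{equation}\label{Eq:words}
Y,\qquad X\Pi_d,\qquad W_aV_b,\qquad \Id_{\VV_s}.
\end{equation}
It contains $\II_Y$. By \eqref{Eq:U}, $\Pi_d$ is a polynomial in $Y^m$ with coefficients in $\HH_Y$, and $P_d=P(Y)$.

\begin{thm}\label{Thm:IYhat}
On $C$, the algebra $\widehat\II_Y$ is degenerately integrable of rank $r$, and $\HH_Y$ lies in its centre.
\end{thm}
\begin{proof}
For $k>\dim\VV$ we have $Y^{k-1}\Pi_d=0$ over $C'$. So the vector field \eqref{Eq:flowY} fixes all the matrices \eqref{Eq:words}. By the observation following \eqref{Eq:disj} and the Jacobi identity, $\HH_Y$ is central in $\widehat\II_Y$. By \eqref{Eq:ineq}, it is enough to prove that the common level set of the generators through a generic point $p$ has dimension at most $r$. We write $P=P(Y)$.

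We first show that the quiver representation $\varrho(p)=(X\Pi_d,Y,V_b,W_b)$ is simple. Let $\UU\subset\VV$ be a graded subspace stable under $Y$ and $XP$.

Suppose that all $V_b$ kill $\UU$. Then $U_0=U_1=Yq$ on $\UU$, so $Y$ is nilpotent on $\UU$ by \eqref{Eq:disj}. Hence $X\UU=XP\UU\subset\UU$, and $\UU=0$ because $p$ is simple.

Suppose instead that $\UU$ contains all $W_b$. Then $U_0=U_1=Yq$ on $\VV/\UU$, so $Y$ is nilpotent on this quotient. Let $\bar X:\ker P\to\VV/\UU$ be induced by $X$. Nilpotency gives $\ker P\subset\UU$. Restricting the first equation of \eqref{Eq:mom} to $\ker P$ and reducing modulo $\UU$, we then get $\bar XY=qY\bar X$. As $Y$ is invertible on $\ker P$ and $qY$ is nilpotent on $\VV/\UU$, this forces $\bar X=0$. Thus $\UU$ is stable under $X=XP+X(1-P)$, and $\UU=\VV$.

The traces of products of \eqref{Eq:words} are the traces of $\varrho$ along closed paths. They determine its semisimplification \cite{LBP}. If $p'$ lies in the same level set as $p$, we may therefore act by $\Gl(\nfat)$ and assume that $\varrho(p')=\varrho(p)$. Then $p'$ differs from $p$ only by $X'=X+\Xi$ with $\Xi P=0$. Subtracting the two equations \eqref{Eq:mom}, and using the matrices $T,S$ of $p$, we find
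\[
\Xi Y=qG_d\cdots G_1Y\Xi=TS^{-1}Y\Xi=TYT^{-1}\Xi .
\]
So $T^{-1}\Xi$ commutes with $Y$ and vanishes on $\im P$. It is then determined by the restriction of the block diagonal matrix $YT^{-1}\Xi$ to $\VV_0\cap\ker P$. This restriction commutes with $Y^m$, which has simple spectrum on that $r$-dimensional space. Hence $\Xi$ lies in a vector space of dimension at most $r$.
\end{proof}

\begin{rem}
Fairon also considers the algebras obtained from $X$, or from $Z=Y+X^{-1}$, in place of $Y$. For $X$, use the involution of $\ZZ$ given by
\[
(X,Y,W_b,V_b)\mapsto\big(Y^\top,\ X^\top,\ (V_bB^{(b-1)})^\top,\ ((B^{(b-1)})^{-1}W_b)^\top\big).
\]
It transposes $T$ and all $B^{(b)}$, preserves simplicity, and exchanges $\HH_X$ with $\HH_Y$. It also exchanges the fields of fractions of $\II_X$ and $\II_Y$, because $SYS^{-1}=YqG_d\cdots G_1$ and $SXS^{-1}=(qG_d\cdots G_1)^{-1}X$. Theorem \ref{Thm:IY} and Proposition \ref{Pr:counter} are dimension counts, so they hold for $\II_X$.

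The matrix $Z$ requires $\nfat=(n,\dots,n)$. It satisfies $ZT=SZ$, a twist sends it to $\Gamma_1Z$, and \eqref{Eq:flowU} holds for $U_c=Z\Phi^{(c)}$ by \cite[Proposition 3.18]{F}. The proofs of Proposition \ref{Pr:indep} and Theorem \ref{Thm:IY} therefore apply with $r=n$. Thus $\LL_Z$ and $\II_Z$ are integrable on every component of the locus $\det X\neq0$ in $\Cv$.
\end{rem}

\section{Conclusion}

The answer to the problem of \cite[Remark 3.9]{F} is governed by the integers $\nu_1,\dots,\nu_d$. The family built from $1+XY$ is integrable for every dimension vector. The abelian algebra built from $Y$ falls short by exactly $\sum_b(\nu_b-r)$ integrals. This number vanishes precisely for the dimension vectors that reflections reach from constant ones. In all cases, the projectors onto the generalised kernels of the matrices $U_c$ supply the integrals needed for both types of integrability.

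Two points are not settled here. We have a sufficient condition and counterexamples for the degenerate integrability of $\II_Y$ itself, but no full classification. Our arguments also treat each component separately, so they neither use nor prove the connectedness conjectured in \cite{F}. A natural next step would be to quantise $\widehat\LL_Y$, which should extend the commuting operators of \cite{AHK} to necklace quivers with unequal ranks $\nu_b$.

\end{document}
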